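\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

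\title{Ergodicity and the exact rate of decay for nonlinear particle systems with locally conserved energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider the degenerate generators $\sum_{i\sim j}(\partial_iV\partial_j-\partial_jV\partial_i)^2$ on $\R^{\Z^N}$ for interacting, non-quadratic and possibly non-convex energies $V$. We prove that every pure Gibbs phase is ergodic, at every temperature. Suppose in addition that the interaction has bounded second derivatives, is a bounded perturbation of a uniformly convex one, and satisfies a uniform Poincar\'e inequality. We then show that local observables relax according to the heat equation, with diffusivity given by the Green-Kubo formula. In every dimension this yields a local limit theorem for space-time correlations and the $t^{-N/2}$ law for the variance, with its exact constant.
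\\

\noindent Keywords: H\"ormander type generators, conservation of energy, non-gradient systems, ergodicity, Green-Kubo formula.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the long-time behaviour of the Markov semigroup $(P_t)_{t\geq0}$ generated by
\begin{equation}\label{gen}
\cL=\sum_{i\sim j}\bX_{ij}^2,\qquad \bX_{ij}=\partial_iV\,\partial_j-\partial_jV\,\partial_i .
\end{equation}
The sum runs over the bonds of $\Z^N$, and $V=\sum_y\tau_yh$ is the formal sum of the translates of a local energy $h$. Each field annihilates $V$, so the dynamics only moves energy from place to place. Inglis, Neklyudov and Zegarli\'nski \cite{INZ} introduced this class of generators, allowing polynomial coefficients, and expected the semigroups to be ergodic. They proved this when $V$ is a multiple of $\sum x_i^2$, with a bound of order $t^{-N/4}$ on the variance. That case is the exactly solvable model of heat conduction of \cite{GKR}. Its invariant measures include the Gaussian product measures, $\cL$ commutes with the Ornstein-Uhlenbeck operator, and the mean energy solves the discrete heat equation. All of these features are lost for a general $V$.

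We prove two results about the general case. The first (Theorem \ref{ergodic}) is that every pure phase $\mu$ of a confining finite range energy is ergodic. This covers polynomial interactions such as the $\varphi^4$ model, and needs no assumption on the temperature. The second and main result (Theorem \ref{main}) holds under the growth and mixing hypotheses (H1) and (H2) of Section \ref{S2}. It states that for smooth local $f$
\begin{equation}\label{intro}
P_tf=\mu(f)+c_f\sum_{y\in\Z^N}p_t(y)\big(\tau_yh-\mu(h)\big)+o(t^{-N/4})\qquad\text{in }L^2(\mu).
\end{equation}
Here $c_f$ is an explicit constant and $p_t$ is the heat kernel of the Green-Kubo matrix, which we show to be positive definite. The sum in \eqref{intro} is of exact order $t^{-N/4}$. Thus, to leading order, the system remembers only the energy profile of its initial configuration, and this profile evolves by the heat equation. This is a strong form of Fourier's law near equilibrium; see \cite{BLR,Sp} for the physical background.

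For conservative particle systems, decay of the variance at the rate $t^{-N/2}$ was proved for symmetric exclusion by Bertini and Zegarli\'nski \cite{BZ1}, and for zero range processes, with the exact constant, by Janvresse, Landim, Quastel and Yau \cite{JLQY}. Landim and Yau \cite{LY} treated Ginzburg-Landau models up to logarithms. Recently Gu and Yang \cite{GY} obtained the exact constant, and a power saving in the error, for non-gradient exclusion processes. All these works concern product measures. For Kawasaki dynamics with a mixing Gibbs measure there are the Nash inequalities of \cite{BZ2}, and the upper bounds of \cite{CCR}, which miss the optimal exponent. For non-gradient energy conserving diffusions, equilibrium fluctuations were identified by Hern\'andez \cite{He} and by Olla and Sasada \cite{OS}, in one dimension and again for product measures. To our knowledge, the exact rate has not been obtained before for a non-gradient conservative dynamics with an interacting Gibbs measure.

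The usual approach to non-gradient systems rests on a spectral gap on the conservation surfaces, together with Varadhan's decomposition of closed forms \cite{Va} or quantitative homogenisation. It cannot be applied directly here. For non-convex $V$ the energy surfaces of a finite box may be disconnected, so that there is no gap at all, and the fields degenerate wherever some $\partial_iV$ vanishes. Our proof has three ingredients instead. First, Stokes' theorem on a quadrant of the $(x_i,x_j)$ plane produces \emph{bounded} single site operators $a_i$ with $\|a_iu-a_ju\|\leq C\|\bX_{ij}u\|$. No commutators are needed, and the topology of the energy surfaces plays no role. Second, these operators give an infinite dimensional version of Rellich's compactness theorem. Third, polynomials in $P_1$ propagate at finite speed, and we combine this with Bernstein's inequality in the Fourier variable to identify the diffusivity. The use of such polynomials comes from Carne \cite{Ca} and Cheeger, Gromov and Taylor \cite{CGT}; Carne's bound was applied to a tagged particle in \cite{GGM}.

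The third ingredient requires a bounded Hessian. For polynomial energies of degree four or more we therefore prove ergodicity, but we do not prove \eqref{intro}.

Section \ref{S2} describes the model and the hypotheses, and Section \ref{S3} proves ergodicity. In Section \ref{S4} we construct the operators $a_i$. Finite speed of propagation and compactness are the subjects of Sections \ref{S5} and \ref{S6}. The diffusivity is identified in Section \ref{S7}, and \eqref{intro} is proved in Section \ref{S8}. The last section contains a Liggett-Nash inequality with the optimal exponent.

\section{The system}\label{S2}

\paragraph{\textit{The Lattice:}} We use the maximum norm $|\cdot|$ on $\Z^N$ and $\R^N$, and put $\Lambda_n=\{i\in\Z^N:|i|\leq n\}$. A bond is a pair $b=\{i,i+\be\}$, where $\be$ is one of the $N$ standard basis vectors.

\paragraph{\textit{The Configuration Space:}} On $\Omega=\R^{\Z^N}$, let $\cF_\Lambda$ be the $\sigma$-algebra generated by $(x_i)_{i\in\Lambda}$, and let $\delta_i$ be the unit vector of the coordinate $x_i$. Translations act by $\tau_yf(x)=f((x_{i+y})_i)$. We write $\cC$ for the space of smooth functions of finitely many coordinates which, together with each of their derivatives, grow at most polynomially.

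\paragraph{\textit{The Energy:}} Fix $R\geq1$ and $h\in\cC$ depending on the coordinates in $\{0,\dots,R\}^N$. For finite $\Lambda$, let $V_\Lambda$ be the sum of those $\tau_yh$ for which $y+\{0,\dots,R\}^N$ meets $\Lambda$. The derivatives $v_i=\partial_iV$ are well defined, and so is $V(x')-V(x)$ when $x$ and $x'$ differ at finitely many sites. We fix a temperature $r>0$ and always assume the following.
\begin{itemize}
\item[(H0)] For every finite $\Lambda$ and every fixed configuration outside $\Lambda$, the function $V_\Lambda$ tends to $+\infty$ at infinity in $\R^\Lambda$, and $e^{-V_\Lambda/r}$ is integrable.
\end{itemize}

\paragraph{\textit{The Gibbs Measure:}} Let $\E_\Lambda$ denote integration over $\R^\Lambda$ against the probability density proportional to $e^{-V_\Lambda/r}$, and let $\E_i=\E_{\{i\}}$. Throughout, $\mu$ is a \emph{pure phase}. By this we mean a translation invariant probability measure with all moments finite and trivial tail $\sigma$-algebra, such that $\mu(\,\cdot\,|\cF_{\Lambda^c})=\E_\Lambda$ for all finite $\Lambda$. The norm and inner product of $L^2(\mu)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, and $\Pi_n=\mu(\,\cdot\,|\cF_{\Lambda_n})$.

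\paragraph{\textit{The System:}} For $b=\{i,j\}$ with $j=i+\be$, set $\bX_b=v_i\partial_j-v_j\partial_i$. This field is divergence free and annihilates $V$, so it is antisymmetric on $\cC\subset L^2(\mu)$. The operator $\cL=\sum_b\bX_b^2$ maps $\cC$ into itself, and
\[
\cE(u):=\langle u,-\cL u\rangle=\sum_b\|\bX_bu\|^2 .
\]
We keep the symbols $\cE$ and $\cL$ for the closure of this form and its self-adjoint generator, and set $P_t=e^{t\cL}$. This is a symmetric Markov semigroup commuting with translations.

\medskip
From Section \ref{S4} onwards we also make the following two assumptions.
\begin{itemize}
\item[(H1)] $h=h^c+h^b$, where $h^c,h^b\in\cC$ depend on the coordinates in $\{0,\dots,R\}^N$ and have bounded second derivatives, $h^b$ is bounded, and $\Phi=\sum_y\tau_yh^c$ is uniformly convex: for some $c_0>0$ we have $\sum_{i,j}z_iz_j\partial_i\partial_j\Phi\geq c_0\sum_iz_i^2$ for all finitely supported $z$.
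\item[(H2)] There is $C_P$ such that $\E_\Lambda(f-\E_\Lambda f)^2\leq C_P\sum_{i\in\Lambda}\E_\Lambda(\partial_if)^2$ for all finite $\Lambda$, all boundary conditions and all $f\in\cC$.
\end{itemize}
The perturbation $h^b$ need not be small. Condition (H2) is the standard mixing condition for unbounded spins. It is needed at the given temperature only, and does not involve the conservative dynamics.

\begin{example}
If $h^b=0$, then (H2) holds in every dimension and at every temperature, by the Bakry-\'Emery criterion \cite{BGL}. This includes the anharmonic crystals
\[
V=\sum_iU(x_i)+\sum_{i\sim j}W(x_i-x_j),\qquad c_0\leq U''\leq C,\quad 0\leq W''\leq C .
\]
Now let $W(s)=\kappa s^2$ with $\kappa\geq0$, and add to $U$ any bounded function with bounded derivatives, so that $U$ may have many wells. For $N=1$, (H2) holds for all $\kappa$ and $r$, by the uniform logarithmic Sobolev inequality of \cite{Ze,MN}. For general $N$ it holds when $\kappa$ is small enough, depending on $r$ \cite{OR}.
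\end{example}

Dividing $h$ by $r$ only changes the unit of time, so from now on $r=1$. Positive constants $C,c$ depend only on the model and may change from line to line. Any further dependence is shown by a subscript.

\section{Ergodicity}\label{S3}

In this section only (H0) is assumed.

\begin{thm}\label{ergodic}
For every pure phase $\mu$ and every $f\in L^2(\mu)$, we have $\|P_tf-\mu(f)\|\to0$ as $t\to\infty$.
\end{thm}

\begin{proof}
By the spectral theorem, it suffices to show that any $u$ with $\cE(u)=0$ is constant. Choose $u_n\in\cC$ with $u_n\to u$ and $\bX_bu_n\to0$ in $L^2(\mu)$ for every $b$. For $\rho\in C_c^\infty((0,\infty))$ define
\[
K_i^\rho w(x)=\int_0^\infty (w\,v_i)(x+t\delta_i)\,\rho\big(V(x+t\delta_i)-V(x)\big)\,dt .
\]
By (H0) the integrand has compact support. If $w$ does not depend on $x_i$, then $K_i^\rho w=w\int\rho$. If $w_n\to0$ in $L^2(\mu)$, then $K_i^\rho w_n\to0$ in probability. Indeed, any subsequence has a further subsequence along which $\E_iw_n^2\to0$ almost surely, and $\E_i$ has a continuous positive density.

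Let $b=\{i,j\}$. On the $(x_i,x_j)$ plane through $x$, the one-form $u_n\,\rho(V-V(x))\,dV$ has compact support. Its exterior derivative is $-\rho(V-V(x))\,\bX_bu_n\,dx_i\wedge dx_j$. Stokes' theorem on the positive quadrant with vertex $x$ gives
\[
|K_i^\rho u_n-K_j^\rho u_n|(x)\leq\iint\big|\rho(V-V(x))\,\bX_bu_n\big| .
\]
The right-hand side tends to $0$ in probability, by the same argument with $\E_b$ in place of $\E_i$. Hence $K_i^\rho u$ is the same function for all $i\in\Z^N$.

Since local functions are dense, $\|u-\E_iu\|\to0$ as $|i|\to\infty$. By translation invariance, $K_i^\rho(u-\E_iu)$ has the same law as $K_0^\rho\tau_{-i}(u-\E_iu)$, so it tends to $0$ in probability. We conclude that
\begin{equation}\label{fixed}
K_i^\rho u=u\int\rho\qquad\text{almost surely, for every }i .
\end{equation}
Using a countable dense family of functions $\rho$, we may take the null set to be independent of $\rho$.

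Take two points $x$ and $x'=x+t\delta_i$, $t>0$, at which \eqref{fixed} holds. Choose $\rho$ with integral $1$, supported above the maximum of $V-V(x)$ on the segment $[x,x']$. Then $\tilde\rho=\rho(\,\cdot+V(x')-V(x))$ is also supported in $(0,\infty)$, and
\[
u(x)=K_i^\rho u(x)=K_i^{\tilde\rho}u(x')=u(x').
\]
Thus $u=\E_iu$ for all $i$. Since $\E_\Lambda$ is equivalent to Lebesgue measure, it follows that $u=\E_\Lambda u$ for all finite $\Lambda$. So $u$ is tail measurable, and hence constant.
\end{proof}

\section{Coercive inequalities}\label{S4}

We now assume (H1) and (H2), and make the preceding argument quantitative. The point is to integrate along a ray on which the energy cannot decrease by much. For $s\in\{+1,-1\}$, let $\epsilon_i^s(x)=1$ if $\partial_i\Phi(x)+s\geq0$, and $\epsilon_i^s(x)=-1$ otherwise. For $u\in\cC$ put
\begin{equation}\label{defa}
a_i^su(x)=\int_0^{\epsilon_i^s(x)\infty}\partial_iu(x+t\delta_i)\,e^{V(x)-V(x+t\delta_i)}\,dt .
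\end{equation}

\begin{lem}\label{stokes}
The operators $a_i^s$ extend boundedly to $L^2(\mu)$, and
\begin{equation}\label{single}
c\,\|u-\E_iu\|^2\leq\sum_s\|a_i^su\|^2\leq C\|u-\E_iu\|^2 .
\end{equation}
For every bond $b=\{i,j\}$, all signs $s,s'$ and all $u$ in the domain of $\cE$,
\begin{equation}\label{bond}
\|a_i^su-a_j^{s'}u\|\leq C\|\bX_bu\| .
\end{equation}
\end{lem}

\begin{proof}
It is enough to consider $u\in\cC$. For \eqref{single}, fix all coordinates except $x_i$, and place the origin of the resulting line at the minimum of $\Phi$. On this line $c_0\leq\Phi''\leq K$ for a constant $K$. The oscillation and the derivative of $V-\Phi$ are bounded. All these bounds are uniform in the fixed coordinates.

Define $m_s$ by $\Phi'(m_s)=-s$, so that $-1/c_0\leq m_+\leq-1/K$ and $1/K\leq m_-\leq1/c_0$. The ray in \eqref{defa} points away from $m_s$. Therefore, if $y$ lies on the ray starting at $x$,
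\begin{equation}\label{ray}
V(y)-V(x)\geq\tfrac{c_0}{2}|y^2-x^2|-C .
\end{equation}
Integrating by parts, we have $a^su=K^su-u$, where
\[
K^su(x)=e^{V(x)}\int_x^{\epsilon^s(x)\infty}u\,V'e^{-V}dy .
\]
Transfer $K^s$ from $L^2(e^{-V}dx)$ to $L^2(dx)$ by the isometry $u\mapsto ue^{-V/2}$. Its kernel then has modulus $|V'(y)|e^{-(V(y)-V(x))/2}$ on the ray. By \eqref{ray} this is at most
\begin{equation}\label{kernel}
C(1+|x|+|y|)\,e^{-c_0|y^2-x^2|/4}.
\end{equation}
This kernel is symmetric, and its integral in $y$ is bounded uniformly in $x$. By Schur's test, $a^s$ is bounded. Since it annihilates constants, the upper bound in \eqref{single} follows.

On $(m_+,\infty)$ we have $(K^+u)'=V'a^+u$. Hence, for a constant $z_+$,
\[
u(y)-z_+=\int_{m_+}^yV'\,a^+u\,dx-a^+u(y),\qquad y>m_+ .
\]
After the same transfer, the kernel of this integral operator is again bounded by \eqref{kernel}. So $\E_i(|u-z_+|^2\mathbf 1_{(m_+,\infty)})\leq C\,\E_i|a^+u|^2$. In the same way, $\E_i(|u-z_-|^2\mathbf 1_{(-\infty,m_-)})\leq C\,\E_i|a^-u|^2$ for a constant $z_-$. Both half-lines contain $(-1/K,1/K)$, which has probability at least $c$. This controls $|z_+-z_-|$ and proves the lower bound.

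For \eqref{bond}, fix all coordinates except $x_i$ and $x_j$. The two rays starting at $x$ bound a quadrant $Q(x)$. Since $d(e^{-V}du)=-e^{-V}\bX_bu\,dx_i\wedge dx_j$, Stokes' theorem gives
\[
|a_i^su-a_j^{s'}u|(x)\leq\int_{Q(x)}|\bX_bu(y)|\,e^{V(x)-V(y)}dy .
\]
For $y=x+t_i\delta_i+t_j\delta_j\in Q(x)$, the choice of the rays and convexity imply
\[
\Phi(y)-\Phi(x)\geq-|t_i|-|t_j|+\tfrac{c_0}{2}(t_i^2+t_j^2)\geq-C .
\]
After transfer to $L^2(\R^2)$, the kernel is therefore at most $Ce^{-|\Phi(y)-\Phi(x)|/2}$. In polar coordinates $(\varrho,\vartheta)$ about the minimum of $\Phi$ we have $\varrho\leq c_0^{-1}\partial_\varrho\Phi$. Consequently $\int_{\R^2}e^{-|\Phi-E|/2}\leq8\pi/c_0$ for every $E\in\R$, and Schur's test gives \eqref{bond}.
\end{proof}

We record three further properties. The operator $a_i^s$ acts on each line separately, so it annihilates functions independent of $x_i$ and commutes with multiplication by them. Next, by \eqref{defa},
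\begin{equation}\label{aV}
a_i^sV_\Lambda=1\qquad\text{for }i\in\Lambda .
\end{equation}
Finally, if $A\supset i+\Lambda_R$, then both $a_i^s$ and its adjoint preserve $L^2(\cF_A)$. Hence
\begin{equation}\label{commute}
a_i^s\,\mu(u|\cF_A)=\mu(a_i^su|\cF_A)\qquad\text{if }A\supset i+\Lambda_R .
\end{equation}
We shall use the quadratic forms
\[
\cN(u)=\sum_{i,s}\|a_i^su\|^2,\qquad \cD(u)=\sum_{b=\{i,j\}}\sum_{s,s'}\|a_i^su-a_j^{s'}u\|^2 .
\]
By \eqref{bond}, $\cD\leq C\cE$.

The next lemma collects the consequences of (H2). The duality argument in its proof is of the kind used in \cite{BC}. The passage from a gap to decay of correlations follows \cite{AALV}.

\begin{lem}\label{static}
If $\Lambda$ or $\Lambda^c$ is finite and $u\in L^2(\mu)$, then
\begin{equation}\label{tensor}
\|u-\mu(u|\cF_{\Lambda^c})\|^2\leq C\sum_{i\in\Lambda}\sum_s\|a_i^su\|^2 .
\end{equation}
In particular $\Var(u)\leq C\cN(u)$. If $A$ is finite, $u\in L^2(\cF_A)$ and $w\in L^2(\cF_{A'})$, then
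\begin{equation}\label{mixing}
|\Cov(u,w)|\leq e^{-c\dist(A,A')}\Var(u)^{1/2}\Var(w)^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
Let $\Lambda$ be finite, and fix a boundary condition and a partition of $\Lambda$ into sets $I$. Put $L_I=\sum_{i\in I}(-\partial_i^2+v_i\partial_i)$. For $\varphi\in C_c^\infty(\R^\Lambda)$, integration by parts gives Bochner's identity
\[
\E_\Lambda(L_I\varphi)^2=\sum_{i,j\in I}\E_\Lambda\big((\partial_i\partial_j\varphi)^2+\partial_iv_j\,\partial_i\varphi\,\partial_j\varphi\big).
\]
We compare this with the same identity for $L_\Lambda$. The Hessian of $V$ is bounded and of finite range, and (H2) implies $\E_\Lambda|\nabla\varphi|^2\leq C_P\E_\Lambda(L_\Lambda\varphi)^2$. Hence $\sum_I\E_\Lambda(L_I\varphi)^2\leq C\,\E_\Lambda(L_\Lambda\varphi)^2$. Since $\E_IL_I\varphi=0$,
\[
|\E_\Lambda(uL_\Lambda\varphi)|^2=\Big|\sum_I\E_\Lambda\big((u-\E_Iu)L_I\varphi\big)\Big|^2\leq C\,\E_\Lambda(L_\Lambda\varphi)^2\sum_I\E_\Lambda(u-\E_Iu)^2 .
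\]
The operator $L_\Lambda$ is essentially self-adjoint on $C_c^\infty(\R^\Lambda)$ \cite[Section 3.2]{BGL}, so the functions $L_\Lambda\varphi$ are dense among those of mean zero. Integrating over the boundary condition, we obtain
\begin{equation}\label{blocks}
\|u-\E_\Lambda u\|^2\leq C\sum_I\|u-\E_Iu\|^2 .
\end{equation}
The partition into single sites, together with \eqref{single}, gives \eqref{tensor} for finite $\Lambda$.

Let $A$ be finite and let $\Lambda\uparrow A^c$. For fixed $x_A$, the limit of the backward martingale $\E_\Lambda u$ is a tail function. Now $\mu$ is equivalent to the product of Lebesgue measure on $\R^A$ and its own marginal on $A^c$. By tail triviality and Fubini's theorem the limit is $\cF_A$-measurable, and so equals $\mu(u|\cF_A)$. This completes the proof of \eqref{tensor}.

Now let $I$ run over the cosets of $(R+1)\Z^N$. The coordinates in one coset are conditionally independent given the others. Thus, for $u\in L^2(\cF_A)$, the function $\E_{I\cap\Lambda}u$ is the same for all finite $\Lambda\supset A$. Let $Tu$ be its average over $I$. Then $T$ is symmetric, $0\leq T\leq1$ and $T1=1$. By \eqref{blocks}, $\Var(u)\leq C\langle u,u-Tu\rangle$, so $T$ has norm at most $1-c$ on functions of mean zero. Moreover $Tu\in L^2(\cF_{A+\Lambda_R})$, and $\langle Tu,w\rangle=\langle u,w\rangle$ if $A\cap A'=\emptyset$. Hence $\Cov(u,w)=\Cov(T^{p+1}u,w)$ whenever $pR<\dist(A,A')$, and \eqref{mixing} follows.
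\end{proof}

\section{Finite speed of propagation}\label{S5}

The stochastic differential equation associated with $\cL$ need not have a Lipschitz drift, even under (H1). As in \cite[Lemma 7.1]{INZ}, we estimate gradients after integration against $\mu$, where the antisymmetry of the fields is available.

\begin{lem}\label{speed}
For all $f\in\cC$ and $t,n\geq0$, we have $\|P_tf-\Pi_nP_tf\|\leq C_fe^{Ct-n}$.
\end{lem}

\begin{proof}
Fix $n$, put $\cL_n=\sum_{b\subset\Lambda_n}\bX_b^2$, and suppose first that $f\in C_c^\infty(\R^{\Lambda_{n+R}})$. The fields in $\cL_n$ preserve $V_{\Lambda_n}$ and the coordinates outside $\Lambda_n$. By (H1), $\R^{\Lambda_{n+R}}$ is therefore exhausted by compact invariant sets. So the stochastic flow of these fields provides a smooth solution $u_t$ of $\partial_tu=\cL_nu$, $u_0=f$, supported in a fixed compact set.

Give $\R^{\Lambda_{n+R}}$ the inner product $(\eta,\zeta)=\sum_le^{4|l|}\eta_l\zeta_l$, with norm $|\cdot|_*$. Put $\eta=\nabla u_t$ and $G=|\eta|_*^2$. We have $\nabla\bX_b=(\bX_b+\gamma_b)\nabla$. The entries of the matrix $\gamma_b$ are, up to sign, second derivatives of $V$, and they vanish unless both indices are within distance $R$ of $b$. Hence
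\[
\sum_b\big(|\gamma_b\eta|_*^2+|\gamma_b^*\eta|_*^2\big)\leq CG .
\]
Put $\zeta_b=(\bX_b+\gamma_b)\eta$, so that $\partial_t\eta=\sum_{b\subset\Lambda_n}(\bX_b+\gamma_b)\zeta_b$. Using antisymmetry and $\bX_b\eta=\zeta_b-\gamma_b\eta$, and then completing squares, we find
\begin{align*}
\frac{d}{dt}\mu(G^2)
&=-4\sum_{b\subset\Lambda_n}\mu\Big(2(\eta,\zeta_b)^2-2(\eta,\gamma_b\eta)(\eta,\zeta_b)+G|\zeta_b|_*^2-G\big((\gamma_b+\gamma_b^*)\eta,\zeta_b\big)\Big)\\
&\leq\sum_{b\subset\Lambda_n}\mu\Big(2(\eta,\gamma_b\eta)^2+G\,|(\gamma_b+\gamma_b^*)\eta|_*^2\Big)\leq C\mu(G^2).
\end{align*}
With $G_0=|\nabla f|_*^2$, it follows that $\|\partial_lu_t\|_{L^4(\mu)}^2\leq e^{Ct-4|l|}\|G_0\|$.

The difference $w=P_tf-u_t$ solves $\partial_tw=\cL w+(\cL-\cL_n)u_t$. Since $v_0\in L^4(\mu)$,
\[
\frac{d}{dt}\|w\|^2=-2\cE(w)-2\sum_{b\not\subset\Lambda_n}\langle\bX_bw,\bX_bu_t\rangle\leq\frac12\sum_{b\not\subset\Lambda_n}\|\bX_bu_t\|^2\leq Ce^{Ct-2n}\|G_0\| .
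\]
As $u_t$ is $\cF_{\Lambda_{n+R}}$-measurable, we get $\|P_tf-\Pi_{n+R}P_tf\|\leq Ce^{Ct-n}\|G_0\|^{1/2}$. By a smooth cutoff at fixed $n$, this extends to every $\cF_{\Lambda_{n+R}}$-measurable $f\in\cC$. For a given $f$, the finitely many remaining values of $n$ only affect $C_f$.
\end{proof}

\begin{cor}\label{poly}
There is an integer $A_0\geq2$ with the following property. Let $n\geq1$, and let $p$ be a polynomial of degree at most $n$ with $|p|\leq1$ on $[-1,1]$. If $f\in\cC$ and $u=p(P_1)f$, then
\[
\|u-\Pi_\ell u\|\leq C_fe^{-\ell/2}\qquad\text{for all }\ell\geq A_0n .
\]
\end{cor}

\begin{proof}
Expanding $p$ in Chebyshev polynomials shows that the moduli of its coefficients sum to at most $C^n$. Now apply Lemma \ref{speed} with $t=0,1,\dots,n$.
\end{proof}

The following polynomials will serve as spectral cutoffs. Let $q=N+3$, and for $\lambda\geq0$ set
\[
\phi_n(\lambda)=\cos\vartheta\Big(\frac{\sin n\vartheta}{n\sin\vartheta}\Big)^q,\qquad\text{where }\cos\vartheta=e^{-\lambda}.
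\]
Then $\phi_n(-\cL)=p(P_1)$, where $p$ has degree at most $qn$ and $|p|\leq1$ on $[-1,1]$. Since $\sin^2\vartheta=1-e^{-2\lambda}$, we have
\begin{equation}\label{phi}
\phi_n(0)=1,\qquad \phi_n(\lambda)^2\leq\frac{C}{(1+n^2\lambda)^{q}},\qquad \phi_n(\lambda/n^2)\to\phi(\lambda):=\Big(\frac{\sin\sqrt{2\lambda}}{\sqrt{2\lambda}}\Big)^q,
\end{equation}
where the convergence is locally uniform.

\section{Compactness}\label{S6}

We show that the functions of a box of radius $\ell$ with $\cD(u)\leq C\ell^{-2}$ lie close to a space whose dimension does not grow with $\ell$. The reason is that such functions are almost polynomials in the energies of a bounded number of macroscopic blocks.

\begin{prop}\label{rellich}
For every $\eps>0$ there is $M$ such that, for all sufficiently large $\ell$, there is a subspace $\mathcal K_\ell\subset L^2(\mu)$ of dimension at most $M$ with
\[
\dist(u,\mathcal K_\ell)^2\leq\eps\,\ell^2\cD(u)\qquad\text{for all }u\in L^2(\cF_{\Lambda_\ell}).
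\]
\end{prop}

\begin{proof}
Let $u\in L^2(\cF_{\Lambda_\ell})$, so that $a_i^su=0$ for $i\notin\Lambda_\ell$. Let $H\subset\Z^N$ be a hyperplane orthogonal to a coordinate axis. Summing increments along the lines orthogonal to $H$, and then summing over $H$, we obtain
\begin{equation}\label{hyper}
\sum_{i\in H}\sum_s\|a_i^su\|^2\leq C\ell\,\cD(u),\qquad \Var(u)\leq C\cN(u)\leq C\ell^2\cD(u).
\end{equation}

Fix a large integer $n$ and put $m=\lfloor\ell/n^3\rfloor$. Consider the cubes $mz+\{1,\dots,m-R\}^N$, $z\in\Z^N$, and call those which meet $\Lambda_\ell$ \emph{blocks}. There are at most $Cn^{3N}$ blocks, and their mutual distances exceed $R$. They are therefore conditionally independent given the $\sigma$-algebra $\mathcal G$ of all the remaining coordinates. For a set $S$ of blocks and $w\in L^2(\mu)$, let
\[
w_S=\prod_{B\in S}(1-\E_B)\prod_{B\notin S}\E_B\,w .
\]
Then $w=\sum_Sw_S$ is the orthogonal decomposition of Hoeffding and Efron-Stein. Put
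\[
\xi_B=|B|^{-1/2}(V_B-\E_BV_B),\qquad \xi_S=\prod_{B\in S}\xi_B .
\]
We claim that, for all boundary conditions,
\begin{equation}\label{xi}
c\leq\E_B\xi_B^2\leq C .
\end{equation}
The upper bound follows from (H2) and $\E_Bv_i^2=\E_B\partial_iv_i$. For the lower bound, let $\bar x_i=x_i-\E_Bx_i$ and $\Gamma=\sum_{i\in B}(\bar x_iv_i-1)$, so that $\E_B(\Gamma F)=\sum_{i\in B}\E_B(\bar x_i\partial_iF)$. Then $\E_B(\Gamma\xi_B)=|B|^{1/2}$, while by (H2)
\[
\E_B\Gamma^2=|B|+\sum_{i,j\in B}\E_B(\bar x_i\bar x_j\partial_iv_j)\leq C|B| .
\]
The Cauchy-Schwarz inequality completes the proof of \eqref{xi}.

The operators $\pi_Bw=\xi_B\E_B(\xi_Bw)/\E_B\xi_B^2$ are commuting orthogonal projections. We can write $\prod_{B\in S}\pi_B\,u_S=g_S\xi_S$ with $g_S$ measurable with respect to $\mathcal G$, and $\|g_S\|\leq C^{|S|}\|u\|$ by \eqref{xi}. The map
\[
u\mapsto\hat u=\sum_{|S|\leq n}g_S\xi_S
\]
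is an orthogonal projection.

\medskip\noindent\emph{Step 1: $\|u-\hat u\|^2\leq Cn^{-1}\ell^2\cD(u)$.}
By \eqref{tensor}, $\sum_S|S|\|u_S\|^2=\sum_B\|u-\E_Bu\|^2\leq C\cN(u)$. Therefore
\begin{equation}\label{step1}
\|u-\hat u\|^2\leq\frac Cn\,\cN(u)+\sum_{|S|\leq n}\sum_{B\in S}\|(1-\pi_B)u_S\|^2 .
\end{equation}
For any cube $B$ write $a_B=|B|^{-1}\sum_{i\in B}a_i^+$. If $i\in B\in S$, then \eqref{commute} gives
\begin{equation}\label{aS}
a_i^su_S=(a_i^su)_S+(a_i^su)_{S\setminus\{B\}} .
\end{equation}
Let $g=\E_Ba_Bu_S$, so that $a_Bu_S-g=(a_Bu)_S$. The function $g\xi_B$ lies in the range of $\pi_B$. Hence, by \eqref{tensor} and \eqref{aV},
\begin{align*}
\|(1-\pi_B)u_S\|^2&\leq\big\|u_S-|B|^{1/2}g\,\xi_B\big\|^2\leq C\sum_{i\in B}\sum_s\|a_i^su_S-g\|^2\\
&\leq C\sum_{i\in B}\sum_s\|(a_i^s-a_B)u_S\|^2+C|B|\,\|(a_Bu)_S\|^2 .
\end{align*}
By \eqref{aS} and the discrete Poincar\'e inequality in a cube, the first term contributes to \eqref{step1} at most
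\[
C\sum_B\sum_{i\in B}\sum_s\|(a_i^s-a_B)u\|^2\leq Cm^2\cD(u).
\]
In the second term we replace $a_B$ by $a_{B+pm\be}$, for a fixed basis vector $\be$, and average over $p=1,\dots,n^2$. The error is controlled by
\[
\sum_B|B|\,\|a_Bu-a_{B+pm\be}u\|^2\leq(pm)^2\cD(u)\leq n^4m^2\cD(u).
\]
For a given $S$, each cube $B'$ of the grid equals $B+pm\be$ for at most $|S|$ pairs $(B,p)$ with $B\in S$. So
\[
\frac1{n^2}\sum_{p=1}^{n^2}\sum_{|S|\leq n}\sum_{B\in S}|B|\,\|(a_{B+pm\be}u)_S\|^2\leq\frac1n\sum_{B'}|B'|\,\|a_{B'}u\|^2\leq\frac{\cN(u)}n .
\]
Since $n^4m^2\leq\ell^2/n^2$, Step 1 follows from \eqref{hyper}.

\medskip\noindent\emph{Step 2: removing the dependence on $\mathcal G$.}
Let $A_p$ be the set of sites at distance greater than $p\sqrt\ell$ from the complement of the union of the blocks, and take $\ell\geq R^2$. We claim that if $g\in L^2(\mathcal G)$, $\mu(g)=0$ and $|S|=p\leq n$, then
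\begin{equation}\label{step2}
\|\mu(g\xi_S|\cF_{A_{2p+1}})\|\leq C_ne^{-c\sqrt\ell}\|g\| .
\end{equation}
For $p=0$ this is \eqref{mixing}. For $p\geq1$, let $W=\mu(g\xi_S|\cF_{A_{2p-1}})$, which has mean zero, and let $i\in A_{2p}$. By \eqref{aV} and \eqref{commute},
\[
a_i^sW=|B|^{-1/2}\mu(g\xi_{S\setminus\{B\}}|\cF_{A_{2p-1}})\qquad\text{if }i\in B\in S,
\]
and $a_i^sW=0$ if $i$ lies in no block of $S$. By \eqref{tensor} and induction on $p$, we get $\|W-\E_{A_{2p}}W\|\leq C_ne^{-c\sqrt\ell}\|g\|$. The function $\E_{A_{2p}}W$ has mean zero, has norm at most $C_n\|g\|$, and depends only on coordinates at distance more than $\sqrt\ell$ from $A_{2p+1}$. Applying \eqref{mixing} to it proves \eqref{step2}.

\medskip\noindent\emph{Step 3: conclusion.}
Let $\tilde u=\mu(u|\cF_{A_{2n+1}})$. The set $\Lambda_\ell\setminus A_{2n+1}$ is covered by $C_n\sqrt\ell$ hyperplanes. By \eqref{tensor} and \eqref{hyper}, $\|u-\tilde u\|^2\leq C_n\ell^{3/2}\cD(u)$.

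Suppose that $u$ is orthogonal to all $\xi_S$ with $|S|\leq n$, including $\xi_\emptyset=1$. Then \eqref{step2} and \eqref{hyper} give
\[
\|\hat u\|^2=\sum_{|S|\leq n}\big\langle u,(g_S-\mu(g_S))\xi_S\big\rangle\leq C_n\|u\|\big(\|u-\tilde u\|+e^{-c\sqrt\ell}\|u\|\big)\leq C_n\ell^{7/4}\cD(u).
\]
We combine this with Step 1, choosing first $n$ and then $\ell$ large. It follows that $\|u\|^2\leq\eps\ell^2\cD(u)$ on a subspace of $L^2(\cF_{\Lambda_\ell})$ whose codimension is at most some $M=M(n)$.

The form $\ell^2\cD$ is bounded and non-negative on $L^2(\cF_{\Lambda_\ell})$. Let $\mathcal K_\ell$ be its spectral subspace for the interval $[0,1/\eps)$. It meets the above subspace only in $0$, so its dimension is at most $M$. The required inequality holds by the spectral theorem.
\end{proof}

\section{Homogenisation}\label{S7}

We now decompose the dynamics according to the wave number $k\in\T=[-\pi,\pi]^N$. We write $dk$ for Lebesgue measure on $\T$, normalised to have mass one. Let $\mathcal Q$ be the complex span of $\{P_tf:f\in\cC,\ t\geq0\}$. For $u,w\in\mathcal Q$ set
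\[
\langle u,w\rangle_k=\sum_ye^{\ii k\cdot y}\Cov(\tau_yu,w),\qquad\text{so that}\qquad\Cov(u,w)=\int_\T\langle u,w\rangle_k\,dk .
\]
By Lemma \ref{speed} and \eqref{mixing} the terms decay exponentially, locally uniformly in the time parameters. In particular the sum is smooth in $k$. With $S_pu=|\Lambda_p|^{-1/2}\sum_{y\in\Lambda_p}e^{\ii k\cdot y}\tau_yu$, we have
\[
\|u\|_k^2:=\langle u,u\rangle_k=\lim_{p\to\infty}\Var(S_pu),\qquad \cE_k(u):=\langle-\cL u,u\rangle_k=\lim_{p\to\infty}\cE(S_pu).
\]
Let $\mathcal H_k$ be the Hilbert space defined by the seminorm $\|\cdot\|_k$. In it, $\tau_yu=e^{-\ii k\cdot y}u$. Since $P_t$ commutes with $S_p$, it acts on $\mathcal H_k$ as a symmetric contraction semigroup, and $\|P_tu-u-t\cL u\|_k\leq t^2\|\cL^2u\|_k$ for $u\in\mathcal Q$. Its generator therefore extends $\cL|_{\mathcal Q}$. We denote by $\nu_k^f$ the spectral measure of $f$, so that $\langle P_tf,f\rangle_k=\int e^{-t\lambda}\nu_k^f(d\lambda)$.

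Integration by parts gives $\langle h,x_0v_0\rangle_0=\sum_y\mu(x_0\partial_0\tau_yh)=\mu(x_0v_0)=1$. We may therefore define
\begin{equation}\label{chi}
\chi=\|h\|_0^2>0,\qquad c_f=\chi^{-1}\langle f,h\rangle_0 .
\end{equation}
In thermodynamic terms, $\chi$ is the specific heat, and $c_f$ is the derivative of the equilibrium mean of $f$ with respect to the energy density.

\begin{lem}\label{fibre}
Let $u=p(P_1)f$ be as in Corollary \ref{poly}. Then for all $k\in\T$
\begin{align}
\inf_{z\in\mathbb C}\|u-zh\|_k^2&\leq Cn^2\cE_k(u)+C_fe^{-n},\label{gap1}\\
\|u\|_k^2&\leq C(n^2+|k|^{-2})\,\cE_k(u)+C_fe^{-n}\qquad(k\neq0).\label{gap2}
\end{align}
\end{lem}

\begin{proof}
For $w\in\mathcal Q$, the series $\alpha^s(w)=\sum_ye^{\ii k\cdot y}a_0^s\tau_yw$ converges absolutely in $L^2(\mu)$, by Lemma \ref{speed}. We have
\[
a_i^sS_pw=|\Lambda_p|^{-1/2}e^{\ii k\cdot i}\,\tau_i\sum_{y\in\Lambda_p-i}e^{\ii k\cdot y}a_0^s\tau_yw .
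\]
Applying the inequalities $\Var\leq C\cN$ and $\cD\leq C\cE$ to $S_pw$ and letting $p\to\infty$, we obtain
\begin{equation}\label{alpha}
\|w\|_k^2\leq C\sum_s\|\alpha^s(w)\|^2,\qquad\|\alpha^s(w)-e^{\ii k\cdot\be}\tau_\be\alpha^{s'}(w)\|^2\leq C\cE_k(w)
\end{equation}
for all $s,s'$ and $\be$.

Write $\alpha=\alpha^+(u)$ and $z=\mu(\alpha)$. Let $\ell=A_0n$, and define $\alpha'$ in the same way as $\alpha$, with $\Pi_\ell u$ in place of $u$. Then $\alpha'$ is $\cF_{\Lambda_{2\ell+R}}$-measurable. By Corollary \ref{poly},
\[
\|\alpha-\alpha'\|\leq C\sum_y\|u-\Pi_{\max(\ell,|y|-1)}u\|\leq C_fe^{-n/2}.
\]
By \eqref{mixing}, there is an integer $L\leq Cn$ for which $|\Cov(\alpha',\tau_{L\be}\alpha')|\leq\frac12\Var(\alpha')$. Then $\Var(\alpha')\leq\|\alpha'-e^{\ii Lk\cdot\be}\tau_{L\be}\alpha'\|^2$. We replace $\alpha'$ by $\alpha$, split the translation into $L$ unit steps and use \eqref{alpha}. This gives
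\[
\|\alpha-z\|^2\leq Cn^2\cE_k(u)+C_fe^{-n}.
\]
The second inequality in \eqref{alpha} also yields $\|\alpha^-(u)-\alpha\|^2\leq C\cE_k(u)$ and, on taking means, $|k|^2|z|^2\leq C\cE_k(u)$. By \eqref{aV}, $\|\alpha^s(h)-1\|\leq C|k|$. The first inequality in \eqref{alpha}, applied to $w=u-zh$, now proves \eqref{gap1} with this value of $z$. Together with the bound on $|z|$, it proves \eqref{gap2}.
\end{proof}

To describe the diffusivity, introduce the vector valued local functions
\[
\omega_\be=\sum_yy\,\bX_{\{0,\be\}}\tau_yh,\qquad \bJ=\sum_\be\bX_{\{0,\be\}}\omega_\be .
\]
The function $\bJ$ is the energy current. Define symmetric matrices $\sigma_t$ by
\begin{equation}\label{GK}
\theta\cdot\sigma_t\theta=\sum_\be\|\theta\cdot\omega_\be\|^2-\int_0^t\langle P_s(\theta\cdot\bJ),\theta\cdot\bJ\rangle_0\,ds,\qquad\theta\in\R^N .
\end{equation}
Let $\Sigma_t(k)=\langle P_th,h\rangle_k$. The second order term in the next lemma is the classical Green-Kubo computation \cite{Sp}. What matters for us is the bound on the remainder.

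\begin{lem}\label{taylor}
As $t\to\infty$, the matrices $\sigma_t$ decrease to a non-negative matrix $\sigma$. For all integers $n\geq1$ and all $k\in\T$,
\begin{equation}\label{fourth}
\Big|\Sigma_0(k)-\Sigma_n(k)-\int_0^nk\cdot\sigma_tk\,dt\Big|\leq Cn^2|k|^4 .
\end{equation}
\end{lem}

\begin{proof}
We have
\[
\cE_k(h)=\sum_\be\Big\|\sum_ye^{\ii k\cdot y}\bX_{\{0,\be\}}\tau_yh\Big\|^2,\qquad \cL h=\sum_\be\sum_ye^{\ii k\cdot y}\bX_{\{0,\be\}}^2\tau_yh\quad\text{in }\mathcal H_k .
\]
Since $\sum_y\bX_b\tau_yh=\bX_bV=0$, it follows that
\begin{equation}\label{smallk}
\cE_k(h)=\sum_\be\|k\cdot\omega_\be\|^2+O(|k|^3),\qquad\|\cL h-\ii k\cdot\bJ\|_k=O(|k|^2).
\end{equation}
Hence, as $k\to0$, locally uniformly in $t$,
\[
0\leq-\partial_t\Sigma_t(k)=\cE_k(h)-\int_0^t\langle P_s\cL h,\cL h\rangle_k\,ds=k\cdot\sigma_tk+o(|k|^2).
\]
So $\sigma_t\geq0$. The integrand in \eqref{GK} is non-negative, which proves the first assertion. We have also identified the Taylor polynomial of degree two of $\Sigma_0-\Sigma_n$ at $k=0$. By the symmetry of $P_t$, the function $\Sigma_t$ is even. It remains to bound the fourth derivatives of $\Sigma_n$ by $Cn^2$.

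Let $T_m$ be the Chebyshev polynomial of degree $m$. The function $k\mapsto\langle T_m(P_1)h,h\rangle_k$ is bounded by $\|h\|_k^2\leq C$. Its Fourier coefficients are $\Cov(\tau_yT_m(P_1)h,h)$. For $|y|\geq2A_0m$ these have modulus at most $Ce^{-c|y|}$. This follows from Corollary \ref{poly} with $\ell=\lfloor|y|/2\rfloor$, from \eqref{mixing}, and from $\|T_m(P_1)h\|\leq\|h\|$. The function is thus the sum of a trigonometric polynomial of degree at most $2A_0m$ in each variable and a remainder which is bounded in $C^4$, uniformly in $m$. By Bernstein's inequality, its fourth derivatives are at most $C(1+m)^4$.

Finally, by Carne's formula \cite{Ca}, $P_n$ is the expectation of $T_{|Z_n|}(P_1)$, where $Z_n$ is the simple random walk on $\Z$. The fourth moment of $Z_n$ is at most $3n^2$, and the bound follows.
\end{proof}

The \emph{Green-Kubo diffusivity} is the matrix
\begin{equation}\label{defD}
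\bD=\sigma/\chi .
\end{equation}
For $k\neq0$, let $\tilde\nu_k$ be the image of $\nu_k^h$ under the map $\lambda\mapsto\zeta=\lambda/|k|^2$.

\begin{prop}\label{dirac}
The matrix $\bD$ is positive definite. If $k\to0$ and $k/|k|\to\theta$, then $\tilde\nu_k$ converges weakly to the point mass of weight $\chi$ at $\theta\cdot\bD\theta$.
\end{prop}

\begin{proof}
The mass of $\tilde\nu_k$ tends to $\chi$, and its first moment is bounded by \eqref{smallk}. So these measures are tight. Let $\nu$ be the limit along a subsequence. Taking $n=\lfloor s/|k|^2\rfloor$ in \eqref{fourth} gives
\[
\Big|\int(1-e^{-s\zeta})\,d\nu-s\,\theta\cdot\sigma\theta\Big|\leq Cs^2\qquad\text{for all }s>0 .
\]
Dividing by $s$ and letting $s\to0$, we find $\int\zeta\,d\nu=\theta\cdot\sigma\theta$. Then $\int(e^{-s\zeta}-1+s\zeta)\,d\nu\leq Cs^2$, so $\int\zeta^2d\nu<\infty$ by Fatou's lemma.

Fix $\delta>0$ and let $n=\lfloor\delta/|k|\rfloor$. We apply \eqref{gap1} to $u=\phi_n(-\cL)(-\cL h)$ and divide by $|k|^4$:
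\[
\inf_z\int|\zeta\phi_n(|k|^2\zeta)-z|^2d\tilde\nu_k\leq C\delta^2\int\zeta^3\phi_n(|k|^2\zeta)^2d\tilde\nu_k+C|k|^{-4}e^{-n}.
\]
By \eqref{phi}, the functions $\zeta\phi_n(|k|^2\zeta)$ and $\zeta^3\phi_n(|k|^2\zeta)^2$ are bounded uniformly in $k$ and converge locally uniformly. The infimum is attained at the mean. So in the limit
\[
\inf_z\int|\zeta\phi(\delta^2\zeta)-z|^2d\nu\leq C\int\zeta^2\cdot\delta^2\zeta\,\phi(\delta^2\zeta)^2\,d\nu .
\]
Now let $\delta\to0$. Since $\zeta^2$ is $\nu$-integrable, dominated convergence gives $\inf_z\int|\zeta-z|^2d\nu=0$. Thus $\nu$ is a point mass, and its first moment places it at $\theta\cdot\bD\theta$.

In the same way, \eqref{gap2} applied to $\phi_n(-\cL)h$ with $n=\lfloor1/|k|\rfloor$ gives $\int\phi(\zeta)^2d\nu\leq C\int\zeta\phi(\zeta)^2d\nu$. Since $\phi(0)=1$, the point mass cannot be at $0$.
\end{proof}

\begin{cor}\label{uniform}
For every $f\in\cC$,
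\[
\lim_{t\to\infty}\ \sup_{k\in\T}\big\|P_tf-c_fe^{-tk\cdot\bD k}h\big\|_k=0 .
\]
\end{cor}

\begin{proof}
By compactness, it suffices to consider sequences $t_p\to\infty$ and $k_p\to k$. For $g\in\cC$, contractivity and continuity in $k$ give
\begin{equation}\label{atom}
\limsup_p\|P_{t_p}g\|_{k_p}^2\leq\inf_t\|P_tg\|_k^2=\nu_k^g(\{0\}).
\end{equation}
Let $u_n=\phi_n(-\cL)g$. Then $\nu_k^g(\{0\})\leq\|u_n\|_k^2$, while $n^2\cE_k(u_n)=\int n^2\lambda\phi_n^2\,d\nu_k^g\to0$ by \eqref{phi} and dominated convergence.

If $k\neq0$, take $g=f$. By \eqref{gap2} the right-hand side of \eqref{atom} vanishes, and this suffices because $\bD>0$.

If $k=0$, take $g=f-c_fh$. In $\mathcal H_0$ we have $\cL h=0$ and $g\perp h$, so $u_n\perp h$. By \eqref{gap1} the right-hand side of \eqref{atom} again vanishes. It remains to treat $f=h$, and we may assume $k_p\neq0$. With $\theta_p=k_p/|k_p|$,
\[
\big\|P_{t_p}h-e^{-t_pk_p\cdot\bD k_p}h\big\|_{k_p}^2\leq\int\sup_{s\geq0}\big|e^{-s\zeta}-e^{-s\theta_p\cdot\bD\theta_p}\big|^2d\tilde\nu_{k_p}.
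\]
Since $|e^{-s\zeta}-e^{-s\zeta'}|\leq\min(1,|\log(\zeta/\zeta')|)$, this tends to $0$ by Proposition \ref{dirac}.
\end{proof}

\section{Decay to equilibrium}\label{S8}

Corollary \ref{uniform} gives no rate by itself. We must also show that the wave numbers $|k|\gg t^{-1/2}$ contribute only $o(t^{-N/2})$ to the variance. This is where compactness is used.

\begin{lem}\label{tails}
For every $f\in\cC$,
\[
\lim_{K\to\infty}\limsup_{t\to\infty}\ t^{N/2}\int_{|k|\geq K/\sqrt t}\|P_tf\|_k^2\,dk=0 .
\]
\end{lem}

\begin{proof}
We may assume $\mu(f)=0$. Let $u_n=\phi_n(-\cL)f$, $\ell=A_0qn$ and $u'=\Pi_\ell u_n$. Only the bonds meeting $\Lambda_\ell$ contribute to $\cD(u')$. So by Corollary \ref{poly},
\[
\cD(u')\leq2\cD(u_n)+C\ell^N\|u_n-u'\|^2\leq C\cE(u_n)+C_f\ell^Ne^{-\ell}.
\]
The translates $\tau_yu'$, $y\in\Lambda_\ell$, all belong to $L^2(\cF_{\Lambda_{2\ell}})$. Fix $\eps\in(0,1)$. For large $n$, Proposition \ref{rellich} provides a space $\mathcal K$ of dimension at most $M_\eps$ such that
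\[
\dist(\tau_yu_n,\mathcal K)^2\leq\eta:=\eps n^2\cE(u_n)+C_fe^{-n}\qquad\text{for all }y\in\Lambda_\ell .
\]

Write $\tau_y=\int_\T e^{-\ii k\cdot y}Q(dk)$ for the spectral resolution of the translations. For a Borel set $F\subset\T$, put $w=Q(F)u_n$ and $\beta=\sup_{k\in F}\|u_n\|_k^2$. For any finitely supported $(z_y)$,
\[
\Big\|\sum_yz_y\tau_yw\Big\|^2=\int_F\Big|\sum_yz_ye^{-\ii k\cdot y}\Big|^2\|u_n\|_k^2\,dk\leq\beta\sum_y|z_y|^2 .
\]
By duality, $\sum_y|\langle\tau_yw,\psi\rangle|^2\leq\beta$ for every unit vector $\psi$. For $y\in\Lambda_\ell$, the function $\tau_yw$ lies within $\sqrt\eta$ of $Q(F)\mathcal K$. Summing over an orthonormal basis of this space, we obtain $|\Lambda_\ell|(\|w\|^2-\eta)\leq M_\eps\beta$. Hence
\begin{equation}\label{trace}
\int_F\|u_n\|_k^2\,dk\leq\eps n^2\cE(u_n)+M_\eps n^{-N}\sup_{k\in F}\|u_n\|_k^2+C_fe^{-n}.
\end{equation}

Let $G_F(s)=\int_F\nu_k^f([0,s])\,dk$ and $G=G_\T$. By \eqref{phi}, there is $c_1>0$ such that $\phi_n^2\geq\frac12$ on $[0,c_1/n^2]$ for all large $n$. Take $n=\lfloor\sqrt{c_1/s}\rfloor$. We bound $n^2\cE(u_n)=\int n^2\lambda\phi_n(\lambda)^2\,dG(\lambda)$ by \eqref{phi} and a dyadic decomposition. For $s$ below some $s_\eps>0$, \eqref{trace} then gives
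\begin{equation}\label{recursion}
G_F(s)\leq C\eps\sum_{j\geq0}2^{-j(q-1)}G(2^js)+C_\eps s^{N/2}\sup_{k\in F}\|u_n\|_k^2+C_fe^{-n}.
\end{equation}

First take $F=\T$, and note that $\|u_n\|_k\leq\|f\|_k\leq C_f$. For $s_0>0$ the quantity $\Theta=\sup_{s\geq s_0}s^{-N/2}G(s)$ is finite. Since $q-1>N/2$, \eqref{recursion} implies $\Theta\leq C\eps\Theta+C_{\eps,f}$, with constants independent of $s_0$. Choosing $\eps$ small, we conclude that
\begin{equation}\label{ids}
G(s)\leq C_fs^{N/2}\qquad\text{for all }s>0 .
\end{equation}

Next take $F=\{|k|\geq K/\sqrt t\}$ and $s=L/t$, with $L>0$ fixed. For any $\delta>0$, \eqref{phi} gives $\phi_n(\lambda)^2\leq\delta+C_{\delta,L}e^{-2t\lambda}$ for large $t$. By Corollary \ref{uniform},
\[
\limsup_{t\to\infty}\ \sup_{k\in F}\|u_n\|_k^2\leq C_f\big(\delta+C_{\delta,L}e^{-cK^2}\big).
\]
We insert this and \eqref{ids} into \eqref{recursion}, and let $t\to\infty$, $K\to\infty$, $\delta\to0$ and $\eps\to0$, in this order. The result is
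\[
\lim_{K\to\infty}\limsup_{t\to\infty}\ t^{N/2}G_F(L/t)=0 .
\]
Finally, $\int_F\|P_tf\|_k^2\,dk=\int_0^\infty2e^{-2L}G_F(L/t)\,dL$, and $t^{N/2}G_F(L/t)\leq C_fL^{N/2}$ by \eqref{ids}. The lemma follows by dominated convergence.
\end{proof}

We can now prove the main result. Let
\[
p_t(y)=\frac{1}{\sqrt{(4\pi t)^N\det\bD}}\exp\Big(-\frac{y\cdot\bD^{-1}y}{4t}\Big)
\]
be the fundamental solution of the heat equation $\partial_tp=\nabla\cdot\bD\nabla p$.

\begin{thm}\label{main}
Let $N\geq1$ and assume (H1) and (H2). Let $\chi$ and $c_f$ be given by \eqref{chi}, and let $\bD>0$ be the Green-Kubo matrix \eqref{defD}. Then for all $f,g\in\cC$, as $t\to\infty$,
\begin{gather}
\Big\|P_tf-\mu(f)-c_f\sum_yp_t(y)\big(\tau_yh-\mu(h)\big)\Big\|=o(t^{-N/4}),\label{main1}\\
\sup_{y\in\Z^N}\big|\Cov(P_tf,\tau_yg)-\chi\,c_fc_g\,p_t(y)\big|=o(t^{-N/2}).\label{main2}
\end{gather}
In particular,
\begin{equation}\label{main3}
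\Var(P_tf)=\frac{\chi\,c_f^2}{\sqrt{(8\pi t)^N\det\bD}}+o(t^{-N/2}).
\end{equation}
\end{thm}

\begin{proof}
By Poisson summation, $\sum_yp_t(y)e^{-\ii k\cdot y}=e^{-tk\cdot\bD k}+O(e^{-ct})$ uniformly on $\T$. Up to an exponentially small error, the square of the left-hand side of \eqref{main1} is therefore
\[
\int_\T\big\|P_tf-c_fe^{-tk\cdot\bD k}h\big\|_k^2\,dk .
\]
For fixed $K$, the region $|k|<K/\sqrt t$ contributes $o(t^{-N/2})$, by Corollary \ref{uniform}. On the complement we use Lemma \ref{tails} for $P_tf$ and the Gaussian tail for the other term. Letting $K\to\infty$ proves \eqref{main1}.

The sum in \eqref{main1} has norm $O(t^{-N/4})$. Hence, uniformly in $y$,
\[
\Cov(P_tf,\tau_yg)=\Cov(P_{t/2}f,\tau_yP_{t/2}g)=c_fc_g\int_\T e^{\ii k\cdot y-tk\cdot\bD k}\|h\|_k^2\,dk+o(t^{-N/2}).
\]
Since $\|h\|_k^2\to\chi$ as $k\to0$, this gives \eqref{main2}. Taking $g=f$ and $y=0$ at time $2t$ gives \eqref{main3}.
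\end{proof}

\begin{rem}
By \eqref{main3}, if $N\geq3$ then every centred $f\in\cC$ belongs to the domain of $(-\cL)^{-1/2}$. This is the hypothesis of the Kipnis-Varadhan central limit theorem \cite{KV}, which is used in \cite[Section 10]{INZ}. If $N\leq2$, the hypothesis fails whenever $c_f\neq0$.
\end{rem}

\section{A Liggett-Nash inequality}\label{S9}

The operators of Section \ref{S4} also give a Nash inequality. As in \cite{BZ1,BZ2}, it is obtained by reduction to the Nash inequality on the lattice.

\begin{thm}
Assume (H1) and (H2). For all $f\in\cC$,
\[
\Var(f)\leq C\,\cE(f)^{\frac N{N+2}}\Big(\sum_i\|\partial_if\|\Big)^{\frac4{N+2}} .
\]
\end{thm}

\begin{proof}
Let $\psi(i)=(\sum_s\|a_i^sf\|^2)^{1/2}$. By Lemma \ref{static}, $\Var(f)\leq C\sum_i\psi(i)^2$. By the triangle inequality, $\sum_{i\sim j}|\psi(i)-\psi(j)|^2\leq\cD(f)\leq C\cE(f)$. By \eqref{single} and (H2), $\psi(i)\leq C\|\partial_if\|$. The result now follows from the Nash inequality on $\Z^N$,
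\[
\Big(\sum_i\psi(i)^2\Big)^{1+\frac2N}\leq C\sum_{i\sim j}|\psi(i)-\psi(j)|^2\,\Big(\sum_i\psi(i)\Big)^{\frac4N}.\qedhere
\]
\end{proof}

\begin{rem}
The exponent cannot be improved. Let $f=\sum_y\varphi(y/L)\tau_yh$, where $\varphi\neq0$ is smooth with compact support. For large $L$ we have $\Var(f)\geq cL^N$, $\cE(f)\leq CL^{N-2}$ and $\sum_i\|\partial_if\|\leq CL^N$. So an inequality $\Var(f)\leq C\cE(f)^\gamma(\sum_i\|\partial_if\|)^{2-2\gamma}$ with $\gamma\in[0,1]$ forces $\gamma\leq N/(N+2)$.
\end{rem}

\end{document}
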